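\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem{problem}{Problem}

\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\spol}{\mathrm{s}}

\title[A Short Proof of the Expurgation-Augmentation Bounds]{A Short
  Proof of the Expurgation-Augmentation Bounds for Plane Subspace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ai, Honold and Liu showed that for every packet length $v\geq 7$ with
  $v\equiv 3\pmod 4$ there is a binary plane subspace code that is
  invariant under a Singer group of dimension $v-3$ and is larger than
  any code containing a lifted MRD code. Their proof rests on a
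  structure theory of collision matrices and on a computer calculation.
  We prove their theorem, with the same constants and the same group,
  in about two pages and without a computer. The added planes are
  defined by the equation $y^2+y=tx^2$ and are counted in the sixteen
  fibres of the trace onto $\F_{16}$. A further short argument extends
  the first of the two bounds to all odd $v\geq 7$, which settles the
  odd case of their conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a $v$-dimensional vector space over $\F_2$. Its subspaces of
dimension $1$, $2$, $3$ are called \emph{points}, \emph{lines} and
\emph{planes}, and two subspaces are \emph{disjoint} if they share no
point. A $(v,M,4;3)_2$ code, or \emph{plane subspace code}, is a set of
$M$ planes with minimum distance $4$ in the metric
$\dim(X+Y)-\dim(X\cap Y)$. This means that no line lies in two
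codewords, while some two codewords share a point. Since the work of
Koetter and Kschischang \cite{KK} on network coding there has been much
interest in the largest possible size $\smax_2(v,4;3)$ of such a code;
see \cite{Kurz} for a survey.

A lifted maximum rank distance (LMRD) code, for instance a lifted
Gabidulin code, has $2^{2(v-3)}$ planes. Etzion and Silberstein
\cite{ES} showed that at most $\gauss{v-3}{2}{2}$ planes can be added
to it. To get past this \emph{LMRD code bound} one may first delete
some codewords and then add a larger number of new ones. This
\emph{expurgation-augmentation} method is due to Honold, Kiermaier and
Kurz \cite{HKK} for $v=6$. It was developed for $v=7$ by Liu and Honold
\cite{LH} and by Honold and Kiermaier \cite{HK}, and for general $v$ by
Ai, Honold and Liu \cite{AHL}.

To state the result of \cite{AHL}, put $n=v-3$ and
$V=W\times\F_{2^n}$, where $W$ is a plane in $\F_{2^n}$. Let $\Sigma_v$
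be the group of maps $(x,y)\mapsto(x,ry)$, $r\in\F_{2^n}^\times$.

\begin{main}[Ai, Honold and Liu]
  Let $v\geq 7$.
  \begin{enumerate}[(i)]
  \item If $v\equiv 7\pmod 8$, then some $\Sigma_v$-invariant
    $(v,M,4;3)_2$ code has
    \[
      M\geq 2^{2(v-3)}+\frac{9}{8}\gauss{v-3}{2}{2}.
    \]
  \item If $v\equiv 3\pmod 8$, then some $\Sigma_v$-invariant
    $(v,M,4;3)_2$ code has
    \[
      M\geq 2^{2(v-3)}+\frac{81}{64}\gauss{v-3}{2}{2}.
    \]
  \end{enumerate}
  In particular, these numbers are lower bounds for $\smax_2(v,4;3)$.
\end{main}

If the group is not required, larger codes are known. For example, the
linkage construction \cite[Th.~2.3]{GT} turns the $(7,329,4;3)_2$ code
of \cite{BR} into a code of size at least $329\cdot 4^{v-7}$ for
$v\geq 10$; see also \cite{HeK}. That construction does not provide
$\Sigma_v$-invariance, and the only earlier proof of the full theorem
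that we know is the original one. It passes through Ore's theory of
subspace polynomials, the structure of certain collision matrices, and
the weight distribution of an associated linear code. Part~(ii) is then
read off from a computer-generated $31\times 31$ matrix.

The proof given here needs none of these. After the preliminaries in
Section~\ref{sec:prelim}, we define the new planes in
Section~\ref{sec:eq} by an equation. One comparison of coefficients
then verifies the minimum distance, and the size of the code is
expressed through the images of a set $U\subset\F_{2^n}$ under seven
linear maps. In Section~\ref{sec:main} these maps commute with the
trace onto $\F_{16}$, so their images can be counted fibre by fibre.
Eleven full fibres give Part~(i). For Part~(ii) we add a quarter of
each of four further fibres and three eighths of the last one. Here the
relation $1+\omega+\omega^2=0$ in $\F_4$ takes the place of the
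computer calculation. Section~\ref{sec:odd} is not needed for the Main
Theorem; it extends Part~(i) to all odd $v\geq 7$.

The codes in our proof of the Main Theorem are those of \cite{AHL}. In
particular, the plane $W$ and the deleted sets in
Section~\ref{sec:main} are taken from \cite[Sect.~8]{AHL}, where
relative traces also serve to reduce Part~(ii) to the computed case
$v=11$. The seven maps are the $\sigma$-invariant of \cite{HK}, in the
form found in \cite[Sect.~6]{AHL}, and our defining equation is
implicit in the proof of \cite[Th.~4.4]{AHL}. What is new is the direct
verification and count, and the extension to all odd lengths.

We write $F=\F_{2^n}$, $\trace=\trace_{F/\F_2}$ and $\wp(y)=y^2+y$. The
map $\wp$ is $\F_2$-linear with kernel $\F_2$. Only textbook facts on
finite fields are assumed \cite[Ch.~2]{LN}: the trace onto a subfield
is surjective and linear over that subfield, the trace form is
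non-degenerate, and the image of $\wp$ is the kernel of the absolute
trace (Hilbert's Theorem~90).

\section{Preliminaries on Lines and the Gabidulin Code}\label{sec:prelim}

Let $W$ be any plane in $F$, and let $Z=\langle z,z'\rangle$ be one of
its seven lines. Then
\[
  \spol_Z(X)=\prod_{x\in Z}(X+x)=X^4+\varepsilon X^2+\delta X,
\]
where $\varepsilon=z^2+zz'+z'^2$, and $\delta=\delta(Z)=zz'(z+z')$ is
the product of the nonzero elements of $Z$. The map
\[
  \sigma_Z\colon F\to F,\qquad \sigma_Z(u)=\spol_Z(u)/\delta(Z)^2,
\]
is $\F_2$-linear with kernel $Z$, and hence $4$-to-$1$. For
$U\subseteq F$ we put $\sigma(U)=\bigcup_Z\sigma_Z(U)$, the union being
over the lines of $W$. If $Z=\langle 1,z\rangle$, then
$\spol_Z(u)=\wp(u)\wp(u+z)=\wp(u)^2+\wp(z)\wp(u)$, and so
\begin{equation}\label{eq:one}
  \delta(Z)=\wp(z),\qquad \sigma_Z(u)=\wp\bigl(\wp(u)/\delta(Z)\bigr).
\end{equation}

The lifted Gabidulin code in $V=W\times F$ consists of the $4^n$ planes
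\[
  G(a,b)=\{(x,ax+bx^2);\,x\in W\},\qquad a,b\in F.
\]
They are disjoint from $S=\{0\}\times F$. A line disjoint from $S$ is
the graph of a linear map $Z\to F$ on some line
$Z=\langle z,z'\rangle\subset W$. Since the determinant
$zz'^2+z^2z'=\delta(Z)$ is nonzero, this graph has a unique
representation as
\[
  L(Z,a,b)=\{(x,ax+bx^2);\,x\in Z\}.
\]
Thus $G(a,b)$ is the only Gabidulin plane that contains it.

\section{Expurgation-Augmentation by an Equation}\label{sec:eq}

For a line $Z\subset W$, $t\in F$ and $r\in F^\times$ define
\[
  N(Z,t,r)=\{(x,ry);\,x\in Z,\ y\in F,\ y^2+y=tx^2\}.
\]
This is a subspace of $V$ with at most $8$ elements, and it meets $S$
in the point $\langle(0,r)\rangle$.

\begin{lemma}\label{lma:lines}
  The lines in $N(Z,t,r)$ disjoint from $S$ are precisely the lines
  \[
    L\bigl(Z,\,ru^2/\delta(Z),\,ru/\delta(Z)\bigr)
    \quad\text{with $u\in F$, $\sigma_Z(u)=t$}.
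  \]
  In particular, $N(Z,t,r)$ is a plane if and only if
  $t\in\sigma_Z(F)$.
\end{lemma}

\begin{proof}
  Such a line projects onto $Z$, so it has the form $L(Z,ra,rb)$. The
  line $L(Z,ra,rb)$ lies in $N(Z,t,r)$ if and only if
  \[
    \wp(aX+bX^2)+tX^2=b^2X^4+(a^2+b+t)X^2+aX
  \]
  vanishes on $Z$, that is, equals $b^2\spol_Z(X)$. Comparing
  coefficients gives $a=\delta b^2$ and $t=a^2+\varepsilon b^2+b$. With
  $b=u/\delta$ these conditions read $a=u^2/\delta$ and
  $t=\sigma_Z(u)$. Finally, $N(Z,t,r)$ is a plane exactly when it
  contains a line disjoint from $S$.
\end{proof}

Call $U\subseteq F\setminus W$ \emph{admissible} if $U+W=U$. Following
\cite{AHL}, we refer to $g(U)=\#\sigma(U)-\#U$ as its \emph{local net
gain}.

\begin{theorem}\label{thm:code}
  For every admissible $U$ there is a $\Sigma_v$-invariant
  $(v,M,4;3)_2$ code with $M=4^n+g(U)(2^n-1)$.
\end{theorem}

\begin{proof}
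  For each $t\in\sigma(U)$ fix a line $Z_t$ with
  $t\in\sigma_{Z_t}(U)$. From the lifted Gabidulin code delete the
  planes $G(ub,b)$ with $u\in U$, $b\in F^\times$. Then add the new
  planes $N(Z_t,t,r)$ with $t\in\sigma(U)$, $r\in F^\times$. The result
  is invariant, because $(x,y)\mapsto(x,sy)$ sends $G(a,b)$ to
  $G(sa,sb)$ and $N(Z,t,r)$ to $N(Z,t,sr)$.

  Let $L$ be a line in a new plane $N(Z_t,t,r)$. We claim that $L$
  determines $(t,r)$ and lies in no remaining Gabidulin plane.

  If $L$ meets $S$, it lies in no Gabidulin plane at all. Moreover,
  $L\cap S$ determines $r$, and any $(x,ry)\in L\setminus S$ then
  determines $t=\wp(y)/x^2$.

  Otherwise $L=L(Z,a,b)$ with $Z=Z_t$. By Lemma~\ref{lma:lines} we have
  $a=ub$ and $b=ru/\delta(Z)$ for some $u$ with $\sigma_Z(u)=t$. Since
  $t\in\sigma_Z(U)$, it follows that $u\in U+Z=U$. Hence $u$ and $b$
  are nonzero, and $G(a,b)$ has been deleted. Also $L$ determines
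  $u=a/b$, and with it $t=\sigma_Z(u)$ and $r=b\delta(Z)/u$.

  The claim shows that the new planes are distinct, which gives the
  value of $M$, and that no line lies in two codewords. For
  $0\neq w\in W$ the codewords $G(0,0)$ and $G(w,1)$ both contain
  $(w,0)$, so the minimum distance is exactly $4$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $4\mid n$. Then $F$ contains $K=\F_{16}=\F_2(\xi)$, where
$\xi^4=\xi+1$. Put
\[
  W=\{0,1,\xi,\xi^2,\xi^4,\xi^8,\xi^5,\xi^{10}\},\qquad
  D=\{\xi^3,\xi^6,\xi^9,\xi^{12}\}.
\]
Thus $W$ is the kernel of $\trace_{K/\F_2}$, and $D\cup\{0,1\}$ is the
set of cubes in $K$.

\begin{lemma}\label{lma:K}
  We have $D\subseteq\sigma(\{1\})$ and
  $K^\times\setminus D\subseteq\sigma(K\setminus W)$.
\end{lemma}

\begin{proof}
  For $u\in W\setminus Z$, the element $\spol_Z(u)\delta(Z)$ is the
  product of all nonzero elements of $W$, which is $\xi^{30}=1$. Hence
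  \begin{equation}\label{eq:cube}
    \sigma_Z(u)=\delta(Z)^{-3}\quad\text{for $u\in W\setminus Z$}.
  \end{equation}
  For the line $Z^*=\{0,\xi,\xi^2,\xi^5\}$ this gives
  $\sigma_{Z^*}(1)=\xi^{-24}=\xi^6$. The conjugates of $Z^*$ under
  squaring give the other three elements of $D$.

  Now let $t\in K^\times\setminus D$. The linear form
  $x\mapsto\trace_{K/\F_2}(tx^2)$ vanishes on some line $Z\subset W$.
  If $t=1$ it vanishes on all of $W$, and we choose $Z=Z^*$. By
  Hilbert's Theorem~90, $y^2+y=tx^2$ has two solutions $y\in K$ for
  each $x\in Z$. So Lemma~\ref{lma:lines}, applied with $K$ in place of
  $F$, gives $t=\sigma_Z(u)$ for some $u\in K$. Here $u\notin Z$ since
  $t\neq 0$. Also $u\notin W\setminus Z$ by \eqref{eq:cube}, since
  either $t$ is not a cube in $K$, or $t=1$ and $\delta(Z)^{-3}=\xi^6$.
\end{proof}

Let $\tau\colon F\to K$, $\tau(u)=u+u^{16}+\dots+u^{16^{n/4-1}}$, be
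the relative trace. Each of its fibres $F_t=\tau^{-1}(t)$ has
$m=2^{n-4}$ elements, and $\tau(x)=(n/4)x$ for $x\in K$. The map $\tau$
is $K$-linear and commutes with squaring, while $\sigma_Z(u)$ is a
$K$-linear combination of $u$, $u^2$, $u^4$. Therefore
\begin{equation}\label{eq:commute}
  \tau\circ\sigma_Z=\sigma_Z\circ\tau.
\end{equation}

\begin{theorem}\label{thm:4}
  The set $U_0=\tau^{-1}(K\setminus W)$ is admissible, and
  $\sigma(U_0)$ contains the eleven fibres $F_t$ with
  $t\in K^\times\setminus D$. Hence $g(U_0)\geq 11m-8m=3m$.
\end{theorem}

\begin{proof}
  Admissibility follows from $\tau(W)\subseteq W$. By Lemma~\ref{lma:K}
  we can write $t=\sigma_Z(u)$ with $u\in K\setminus W$. By
  \eqref{eq:commute}, $\sigma_Z$ maps the $4m$ elements of
  $\tau^{-1}(u+Z)\subseteq U_0$ into $F_t$. As $\sigma_Z$ is
  $4$-to-$1$, their image is all of $F_t$.
\end{proof}

\begin{theorem}\label{thm:8}
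  If $8\mid n$, then $U=U_0\cup F_1$ is admissible and
  $g(U)\geq\frac{27}{8}m$.
\end{theorem}

\begin{proof}
  Now $\tau(W)=\{0\}$, so $U$ is admissible, and $\#U=9m$. We count
  elements of $\sigma(F_1)$ in the five fibres not covered by
  Theorem~\ref{thm:4}.

  Let $t\in D$, and write $t=\sigma_Z(1)$ by Lemma~\ref{lma:K}. The set
  $\sigma_Z(F_1)$ has at least $m/4$ elements, and it lies in $F_t$ by
  \eqref{eq:commute}.

  For the fibre $F_0$ we use the lines $Z=\langle 1,z\rangle$ with
  $z=\xi^5,\xi,\xi^2$. They satisfy $\sigma_Z(1)=0$, so that
  $\sigma_Z(F_1)\subseteq F_0$. Their values
  $\delta(Z)=1,\xi^5,\xi^{10}$ make up $\F_4^\times$. By
  \eqref{eq:one}, the union of these three sets $\sigma_Z(F_1)$ is
  therefore
  \[
    \wp(\F_4^\times A),\quad\text{where $A=\wp(F_1)$}.
  \]
  We have $\#A\geq m/2$, and $0\notin A$ because $0,1\notin F_1$. The
  set $F_1$ is closed under sums of three elements, and hence so is
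  $A$. But the three elements of a coset $\F_4^\times y$ sum to zero.
  So $A$ contains at most two elements of each such coset, and
  \[
    \#\wp(\F_4^\times A)\geq\tfrac12\,\#(\F_4^\times A)
    \geq\tfrac12\cdot\tfrac32\,\#A\geq\tfrac38m.
  \]

  Adding up over the sixteen fibres, we obtain
  \[
    g(U)\geq 11m+4\cdot\tfrac14m+\tfrac38m-9m=\tfrac{27}{8}m.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  Since $\gauss{n}{2}{2}=(2^n-1)(2^{n-1}-1)/3$ and $2^{n-1}=8m$, we
  have
  \begin{equation}\label{eq:compare}
    m(2^n-1)>\frac38\gauss{n}{2}{2}.
  \end{equation}
  Apply Theorem~\ref{thm:code} to the set of Theorem~\ref{thm:4} in
  case~(i), and to the set of Theorem~\ref{thm:8} in case~(ii). The
  resulting constants are $3\cdot\frac38=\frac98$ and
  $\frac{27}{8}\cdot\frac38=\frac{81}{64}$.
\end{proof}

\section{Exceeding the LMRD Code Bound for All Odd Packet
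  Lengths}\label{sec:odd}

Conjecture~1 of \cite{AHL} asserts that codes of the kind built in
Theorem~\ref{thm:code} can exceed the LMRD code bound for every
$v\geq 7$ other than $8$ and $10$. For $v\equiv 1\pmod 4$ it was
checked there by computer up to $v=25$. We prove it for all odd $v$,
using the planes $W$ singled out in \cite[Th.~6.7]{AHL}.

\begin{theorem}\label{thm:odd}
  The conclusion of Part~(i) of the Main Theorem holds for every odd
  $v\geq 7$.
\end{theorem}

\begin{proof}
  Here $n\geq 4$ is even. Put $m=2^{n-4}$ as before, and choose
  $c\in F^\times$ such that $\trace$ vanishes on $c\F_4$; this imposes
  only two linear conditions on $c$. By Hilbert's Theorem~90,
  $W=\wp^{-1}(c\F_4)$ is a plane containing $1$. For $x,y\in F$ and
  $\omega\in\F_4\setminus\F_2$ we have
  \begin{equation}\label{eq:adj}
    \trace\bigl(\wp(y)x^2\bigr)=\trace\bigl(y\wp(x)\bigr),\qquad
    \trace\bigl(\wp(y)\omega\bigr)=\trace(y).
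  \end{equation}
  The first identity follows from $\trace(y^2x^2)=\trace(yx)$, and the
  second is its case $x=\omega^2$. By the second, $\trace$ vanishes on
  $W$. So $U=\{u\in F;\,\trace(u)=1\}$ is admissible, of size $8m$.

  For a subspace $X\subseteq F$ let $X^\perp$ be the space of all $t$
  with $\trace(tx^2)=0$ for every $x\in X$. Lemma~\ref{lma:lines} and
  Hilbert's Theorem~90 give $\sigma_Z(F)=Z^\perp$ (cf.\
  \cite[Th.~6.2]{AHL}), a space with $4m$ elements. Put
  $P_Z=Z^\perp\setminus W^\perp$. For a line $Z'\neq Z$ of $W$ we have
  $Z+Z'=W$, so $P_Z$ does not meet $\sigma_{Z'}(F)$.

  Both $P_Z$ and $\sigma_Z(U)$ are complements of hyperplanes in
  $Z^\perp$. Hence each has $2m$ elements, and they share at least $m$.
  If $1\in Z$, they coincide. Indeed, for $w\in W\setminus Z$ we then
  have $\wp(w)/\delta(Z)\in\F_4\setminus\F_2$, so \eqref{eq:one} and
  \eqref{eq:adj} give
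  \[
    \trace\bigl(\sigma_Z(u)w^2\bigr)
    =\trace\bigl(\wp(u)\wp(w)/\delta(Z)\bigr)=\trace(u)=1
    \quad\text{for $u\in U$}.
  \]

  Now take the whole of $\sigma_Z(U)$ for one line $Z$ not containing
  $1$, and $\sigma_Z(U)\cap P_Z$ for each of the other six lines. These
  seven sets are pairwise disjoint, so
  $\#\sigma(U)\geq 2m+3\cdot 2m+3\cdot m=11m$. Thus $g(U)\geq 3m$, and
  Theorem~\ref{thm:code} and \eqref{eq:compare} finish the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

Two questions about the local net gain are left open here.

\begin{problem}
  Prove the remaining case of \cite[Conj.~1]{AHL}: for every odd
  $n\geq 9$, find a plane $W$ and an admissible set $U$ with
  $g(U)>(2^{n-1}-1)/3$.
\end{problem}

\begin{problem}
  Decide whether $g(U)\geq 27\cdot 2^{n-7}$, and hence the constant
  $81/64$, can be attained for every even $n\geq 8$. The computations
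  in \cite[Table~1]{AHL} show that it can for $n=10$ and $n=12$.
\end{problem}

\end{document}
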